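# A short proof of the interpolation theorem for SSM-Thom polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rimányi proved that, up to the Mather bound, the SSM-Thom polynomial of a contact singularity is characterized by linear conditions read off from the symmetries of prototypes. We derive this theorem from one local formula and one Gysin sequence argument. We also give a direct proof, without Mather's tables, of the non-vanishing of Euler classes on which uniqueness depends.

## 1. The theorem and what is new

Cohomology has rational coefficients, and classes in $H^{2k}$ are said to have degree $k$. Fix $\ell\ge0$. Put $M(\ell)=6\ell+8$ for $\ell\le3$ and $M(\ell)=6\ell+7$ for $\ell\ge4$, and fix $d\le M(\ell)$.

Let $Q_1,Q_2,\dots$ be the finitely many local algebras of contact singularities of relative dimension $\ell$ and codimension at most $d$. Let $p_i:(\mathbb C^{s_i},0)\to(\mathbb C^{s_i+\ell},0)$ be the prototype of $Q_i$. Let $\mathbb T_i$ be a maximal torus of its maximal compact symmetry group $G_i$, acting by $\rho_i$ on the source and by $\rho_i'$ on the target. Define
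$$\psi_i:\mathbb Q[[c_1,c_2,\dots]]\to H^{**}(B\mathbb T_i),\qquad 1+c_1+c_2+\cdots\mapsto c(\rho_i')/c(\rho_i).$$
Since $H^*(BG_i)\subset H^*(B\mathbb T_i)$, using $G_i$ instead of $\mathbb T_i$ changes nothing below. Let $T(Q,\ell)$ be Ohmoto's SSM-Thom polynomial of the algebra $Q$.

**Theorem** (Rimányi [R25, Theorem 4.3]). *The truncation $T(Q,\ell)|_{\le d}$ is the unique polynomial $R\in\mathbb Q[c_1,c_2,\dots]$ of degree at most $d$ such that, for every $i$:*

1. *if $Q=Q_i$, then $\psi_i(R)=\big(e(\rho_i)/c(\rho_i)\big)|_{\le d}$;*
2. *if $Q\ne Q_i$, then the components of $\psi_i(R)\,c(\rho_i)$ of degrees $s_i,\dots,d$ vanish.*

### The known proof

The only proof I know is that of [R25]. It has four parts.

- It starts from the Fehér–Rimányi characterization of CSM classes of orbits [FR18, Theorem 2.7]. That theorem uses the pull-back theorem for maps transverse to a Whitney stratification, a formula for the top term of the CSM class of a cone, and inclusion–exclusion over orbit closures.
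- It passes through three further characterizations: a completed one, an SSM one and a truncated one. The last needs its own Gysin and Mayer–Vietoris induction.
- It returns to the variables $c_j$ through the theory of supersymmetric Schur functions.
- It checks, by looking through classification tables, that
$$e(\rho_i)\ne0\quad\text{for all }i.\tag{E}$$

Koncki and Rimányi have since proved an interpolation theorem for multisingularities with $\ell\ge1$ [KR25]. Their later paper [KR26, §3] still quotes from the case-by-case analysis in [MNB, Theorem 7.6] the fact behind (E): every $p_i$ is weighted homogeneous with positive weights. There are 55 algebras in all.

### What is new

Sections 3 and 4 replace the first three parts, including the theorem of [FR18].

- **Existence** follows from a single formula, Proposition 1, proved from the defining property of CSM classes. It holds at every point of every representation, with no hypothesis on orbits or Euler classes, so it applies to jet spaces as it stands. No Whitney stratifications, divisibility axioms or intermediate characterizations occur.
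- **Uniqueness** uses only the lowest homogeneous part of the difference of two solutions. No Mayer–Vietoris argument or Schur functions occur.

Given the published fact (E), these two sections are the whole proof. So that no work is left inside that citation, Section 5 proves (E) directly. It is still a case analysis, but a short one: it computes no prototype and no normal weight, and it treats all $\ell$ together.

Several ideas are borrowed. The localization step follows Weber's treatment of an isolated fixed point [W12]. Normal slices are used in [FR18], and I recall the slicing of an equivariant resolution from [FRW21]. The Gysin argument is that of Atiyah and Bott [AB83], used for Thom polynomials in [FR04]. The normal forms in Section 5 are classical [M71, S79], although we derive them.

## 2. Background

We use the same foundations as [R25].

**CSM classes** [O06]. An invariant constructible function $\varphi$ on a smooth $G$-variety $X$ has a class $c^{sm}(\varphi)\in H_G^*(X)$. It is linear in $\varphi$ and compatible with restriction to subgroups and to invariant open sets. Suppose that $Y$ is smooth and $\pi:Y\to X$ is proper and equivariant. Then the function $\pi_*1:x\mapsto\chi(\pi^{-1}(x))$ has class $\pi_*c(TY)$. By definition, $s^{sm}(\varphi)=c^{sm}(\varphi)/c(TX)$.

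**Jets.** Take $m\ge d$ large and put $n=m+\ell$. Let $V$ be the space of jets, of a large fixed order, of germs $(\mathbb C^m,0)\to(\mathbb C^n,0)$. The contact classes are the orbits of the group $K$ generated by coordinate changes in the source and by multiplication by invertible matrices of functions. This group acts linearly on $V$ and is an extension of $GL_m\times GL_n$ by a unipotent group. Hence
$$H_K^*(V)=\mathbb Q[a_1,\dots,a_m,b_1,\dots,b_n].$$
A series in the $c_j$ defines a class on $V$ through $1+\sum c_j=(1+\sum b_j)/(1+\sum a_j)$. The series $T(Q,\ell)$ gives $s^{sm}(1_\eta)$, where $\eta\subset V$ is the orbit with local algebra $Q$ [O16]. Write $\eta_i$ for the orbit of $Q_i$.

Let $V_k$ be the union of the orbits of codimension at most $k$. It is open. The meaning of the Mather bound [M71] is that, for $k\le M(\ell)$, the set $V_k$ consists of finitely many orbits, all of finite germs, and its complement has codimension greater than $k$.

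**Prototypes** ([R01, §4], [FR04, §7]). The normal space to the orbit of $f$ is the cokernel of $df:\mathfrak m^{\oplus m}\to\mathfrak m^{\oplus n}$, where $\mathfrak m$ is the maximal ideal of the local algebra of $f$. It does not change when $f$ is replaced by $f\times\mathrm{id}$.

The prototype has the form $p_i(x,u)=(g_i(x)+u(x),u)$. Here the genotype $g_i:(\mathbb C^r,0)\to(\mathbb C^{r+\ell},0)$ has zero linear part, and $u$ ranges over an unfolding space $U$. These can be chosen so that $\mathbb T_i$ acts linearly on $\mathbb C^r$, $\mathbb C^{r+\ell}$ and $U$, and fixes $g_i$. Then $\mathbb T_i\times U(1)^{m-r}$ is a maximal compact torus in the stabilizer of $f_i=g_i\times\mathrm{id}\in\eta_i$. The normal space $N_i$ at $f_i$ is $\mathbb C^r\oplus U$, with the second factor of the torus acting trivially.

Summands common to source and target cancel in the $c_j$. So, for every series $R$,
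$$R|_{f_i}=\psi_i(R),\qquad N_i\cong\rho_i,\qquad \operatorname{codim}\eta_i=s_i.\tag{$*$}$$
We do not distinguish a compact torus from its complexification.

## 3. Existence

**Proposition 1.** *Let $V$ be a representation of a connected linear algebraic group $G$ with Lie algebra $\mathfrak g$. Let $v\in V$, let $\mathbb T\subset G$ be a torus fixing $v$, and put $N=V/\mathfrak gv$. For every $G$-invariant constructible function $\varphi$ we have, in $H^{**}(B\mathbb T)$,*
$$c(N)\,s^{sm}(\varphi)|_v=\varphi(v)\,e(N)+(\text{terms of degree}<\dim N).$$

*Proof.* By equivariant resolution of singularities [K07, 3.9.1 and 3.36] and induction on the dimension of the support, $\varphi$ is a linear combination of functions $\pi_*1$, with $\pi:Y\to V$ proper and $G$-equivariant and $Y$ smooth and connected. So we may assume $\varphi=\pi_*1$.

Embed $N$ in $V$ as a $\mathbb T$-invariant complement to $\mathfrak gv$, and put
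$$S=\{u\in v+N:\ \mathfrak gu+N=V\}.$$
This is a $\mathbb T$-invariant Zariski open neighbourhood of $v$ in $v+N$. By equivariance, the image of $d\pi_y$ contains $\mathfrak g\,\pi(y)$, so $\pi$ is transverse to $S$. Thus $Z=\pi^{-1}(S)$ is smooth, its normal bundle in $Y$ is $Z\times V/N$, and the restriction $\sigma:Z\to S$ of $\pi$ is proper.

Transverse base change gives $(\pi_*c(TY))|_S=c(V/N)\,\sigma_*c(TZ)$. Since $c(V)=c(N)c(V/N)$, we obtain
$$c(N)\,s^{sm}(\varphi)|_v=\big(\sigma_*c(TZ)\big)|_v .$$
The map $\sigma_*$ shifts degrees by $\dim N-\dim Z$. So the right side has no terms of degree above $\dim N$, and its term of degree $\dim N$ is $(\sigma_*e(TZ))|_v$.

To compute this term, let $\iota:F\to Z$ be the inclusion of the $\mathbb T$-fixed locus, which is smooth. The classes $e(TZ)$ and $\iota_*e(TF)$ have the same restriction to $F$. By the localization theorem, their difference is $H^*(B\mathbb T)$-torsion. They therefore have the same image in the torsion-free module $H^*_{\mathbb T}(\{v\})$.

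As $\mathbb T$ acts trivially on $F$, the class $e(TF)$ is a linear combination of classes of points. The class of any fixed point of $S\subset v+N$ restricts to $e(N)$ at $v$. Hence the term we want is $\kappa\,e(N)$, where $\kappa$ is the sum of the coefficients.

If $e(N)=0$, we are done. Otherwise $v$ is the only fixed point of $S$, so $F=\pi^{-1}(v)^{\mathbb T}$ is compact. Then $\kappa=\chi(F)=\chi(\pi^{-1}(v))=\varphi(v)$. ∎

**The conditions hold.** Suppose $Q\ne Q_i$. Apply Proposition 1 to $\varphi=1_\eta$ and $v=f_i$. Here $\varphi(v)=0$, so by $(*)$ the series $\psi_i(T(Q,\ell))\,c(\rho_i)$ has no terms of degree $\ge s_i$. This gives (2).

Suppose $Q=Q_i$. The orbit $\eta$ is a smooth closed subvariety of the open set $V\setminus(\bar\eta\setminus\eta)$. So $c^{sm}(1_\eta)|_{f_i}=e(N_i)\,c(T_{f_i}\eta)$. Dividing by $c(V)=c(N_i)\,c(T_{f_i}\eta)$ gives (1).

## 4. Uniqueness

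Suppose two different polynomials of degree at most $d$ satisfy the conditions. Let $P\neq0$ be the lowest homogeneous part of their difference, and let $k\le d$ be its degree. Since $c(\rho_i)$ has constant term 1, the degree $k$ parts of (1) and (2) give
$$\psi_i(P)=0\quad\text{whenever }s_i\le k .$$

We show by induction on $j\le k$ that the class of $P$ vanishes on $V_j$, starting from $V_{-1}=\emptyset$. The set $V_j\setminus V_{j-1}$ is the disjoint union of the orbits $\eta_i$ with $s_i=j$, and each of them is closed in $V_j$. If $P$ vanishes on $V_{j-1}$, the Gysin sequence shows that $P|_{V_j}$ is a sum of push-forwards of classes $\alpha_i\in H_K^*(\eta_i)$.

The ring $H_K^*(\eta_i)$ embeds in the polynomial ring $H^*(B\mathbb T)$, where $\mathbb T$ is a maximal torus of the stabilizer of $f_i$. Restricting to $\eta_i$ and using $(*)$, we get
$$e(\rho_i)\,\alpha_i=\psi_i(P)=0$$
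in this polynomial ring. By (E), $\alpha_i=0$, which completes the induction.

The complement of $V_k$ has codimension greater than $k$, so $H_K^{2k}(V)\to H^{2k}_K(V_k)$ is injective. Thus $P$ becomes zero in $\mathbb Q[a_1,\dots,a_m,b_1,\dots,b_n]$. Setting all $a_j=0$ and using $k\le n$, we get $P(b_1,\dots,b_k)=0$. This contradicts $P\ne0$ and proves the Theorem. ∎

## 5. A direct proof of (E)

Let $Q$ be the algebra of a singularity of codimension $s\le M(\ell)$. Write $Q=\mathcal O/I$, where $\mathcal O=\mathbb C[[x_1,\dots,x_r]]$ has maximal ideal $\mathfrak n$ and $I\subset\mathfrak n^2$. Let $\mathfrak m$ be the maximal ideal of $Q$, and put $h_k=\dim\mathfrak m^k/\mathfrak m^{k+1}$.

Let $W$ be the space of quadratic forms in the dual variables that are annihilated by the quadratic parts of the elements of $I$. Dual variables are written in capitals. We have $\dim W=h_2$.

### 5.1. A criterion

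Suppose that the variables have positive real weights and that $I$ is given by weighted homogeneous generators. Call this presentation *rigid* if every sufficiently small perturbation of the generators, each within its own weight, defines an algebra isomorphic to $Q$.

**Lemma 2.** *If $Q$ has a rigid presentation, then (E) holds for $Q$.*

*Proof.* A redundant generator is a homogeneous combination of the others and can be perturbed along with them. So discarding it preserves rigidity. We may therefore assume that there are at most $r+\ell$ generators. Add zero components, of weight $-1$, to obtain a genotype $g$.

The weights define a one-parameter group of diagonal unitary symmetries of $g$. Its closure is a torus $\mathbb T$, and the $\mathbb T$-fixed jets are exactly the homogeneous ones with the given weights. By rigidity, those near $g$ lie in the orbit of $g$. So the tangent space to the orbit contains every $\mathbb T$-fixed vector, and the normal space has no zero weight. The same then holds for a maximal torus of the stabilizer containing $\mathbb T$. Now apply $(*)$. ∎

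Every monomial presentation is rigid. Indeed, for rationally independent weights a perturbation only rescales the generators. So monomial ideals need no further attention.

### 5.2. A dimension count

Consider a family of ideals $J\subset\mathfrak n$ with $\dim\mathfrak n/J=\mu$. Suppose that it is invariant under coordinate changes and depends on at most $\nu$ parameters. If $I$ lies in a member of the family, then
$$s\ge\mu(r+\ell)-\nu .$$
Indeed, every jet in the orbit of the genotype has all its $r+\ell$ components in some member $J$. For fixed $J$, this imposes $\mu(r+\ell)$ independent linear conditions.

Taking $J=\mathfrak n^2$ gives $s\ge r(r+\ell)$. Hence $r\le5$, and $r=4$ forces $\ell\ge4$. The same inequality excludes all the following cases.

| Case | Hilbert function of $\mathcal O/J$ | $\nu$ | Lower bound for $s$ |
|---|---|---|---|
| $r=5$, $h_2\ge2$ | $1,5,2$ | 26 | $7\ell+9$ |
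| $r=4$ (so $\ell\ge4$), $h_2\ge2$ | $1,4,2$ | 16 | $6\ell+8$ |
| $r=3$, $h_2\ge3$ | $1,3,3$ | 9 | $6\ell+9$ |
| $r=2$, $h_2=3$, $h_3\ge1$ | $1,2,3,1$ | 3 | $6\ell+9$ |
| $r=h_2=h_3=2$, the quadric of $I$ is a square | $1,2,2,2$ | 3 | $6\ell+9$ |
| $r=3$, $h_2=2$, $h_3\ge1$, $W\not\cong\langle X^2,YZ\rangle$ | $1,3,2,1$ | 9 | $6\ell+9$ |

In the first four rows the family is a Grassmannian. In the fifth, $J=(y^2+\text{cubic})+\mathfrak n^4$. There is one parameter for the linear form $y$ up to scale, and there are two for the cubic modulo $y^2$.

In the last row, the cubic initial forms of $J$ are the annihilator of a cubic form $\Phi$ whose partial derivatives lie in $W$. Given $W$ and the line spanned by $\Phi$, the ideal $J$ depends on four parameters: one cubic coefficient for each of its four quadrics. It remains to see that the pair $(W,\mathbb C\Phi)$ depends on at most five.

- If $\Phi$ is not a cube, it is a cubic in two linear forms and determines $W$. This gives $2+3$ parameters.
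- If $\Phi=X^3$, then $W=\langle X^2,q\rangle$ with $q\in\mathbb P^4$. The form $q$ is degenerate modulo $X$, since otherwise completing squares gives $W\cong\langle X^2,YZ\rangle$. This again gives $2+3$ parameters.

### 5.3. The case $\mathfrak m^3=0$

Here $W$ determines $Q$. If $h_2=0$, the ideal is monomial. If $r=2$ and $h_2\ge2$, then $I$ has at most one quadric, $xy$ or $y^2$, and is again monomial. By 5.2, in the remaining cases $W$ is spanned by one form or is a pencil of conics.

There are eight pencils of conics up to linear equivalence [HP, Chapter XIII]. Four are monomial: $\langle X^2,YZ\rangle$, $\langle X^2,Y^2\rangle$, $\langle XY,XZ\rangle$ and $\langle X^2,XY\rangle$. The other four appear in the table below.

Generate $I$ by a homogeneous basis of its quadrics and all cubic monomials. Choose the weights generically, subject to the stated equations. A small perturbation then only moves $W$ among graded subspaces.

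| $W$ | Weights | Nearby graded subspaces |
|---|---|---|
| $\langle X_1^2+\dots+X_k^2\rangle$ | $w_1=\dots=w_k$ | spanned by a nondegenerate form in $X_1,\dots,X_k$ |
| a pencil with four distinct base points | all equal | pencils with four distinct base points |
| $\langle X^2+Y^2,YZ\rangle$ | $w_x=w_y$ | $\langle q(X,Y),L(X,Y)Z\rangle$, with $q$ nondegenerate and $L\nmid q$ |
| $\langle Y^2+XZ,XY\rangle$ or $\langle Y^2+XZ,X^2\rangle$ | $2w_y=w_x+w_z$ | the same with $Y^2+cXZ$, $c\ne0$ |

In each row the nearby subspaces are linearly equivalent to $W$. So the presentation is rigid.

### 5.4. The case $\mathfrak m^3\ne0$

**Lemma 3.** *In suitable coordinates, $I$ is monomial or is one of the following ideals, with $a\ge3$.*

- (a) $(xy_i,\ y_iy_j-\delta_{ij}x^a)+\sum_k z_k\mathfrak n$, *with at least one variable $y_i$.*
- (b) $(xy_1,\ xy_2,\ y_1^2-x^a,\ y_2^2-x^a)$ *or* $(xy,\ y^2-x^a,\ xz,\ z^2)$.
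- (c) $(xy,\ y^b-x^a)$, *with $3\le b\le a$.*
- (d) $(x^2y,\ y^2-x^a)$ *or* $(x^2y,\ y^2-x^a,\ x^{a+1})$.

*Proof.* By 5.2 there are four cases. In each, a comparison of dimensions shows that the relations we find generate $I$.

*Case $h_2=1$.* Choose $x\in\mathfrak m$ with $x^2\notin\mathfrak m^3$. Then $\mathfrak m^2$ has a basis $x^2,\dots,x^a$. For each further generator $y_i$ of $\mathfrak m$, write $xy_i=x^2u_i$ and replace $y_i$ by $y_i-xu_i$. Now $xy_i=0$. So $y_iy_j\in\mathfrak m^2$ is killed by $x$ and equals $q_{ij}x^a$ for a scalar $q_{ij}$. Diagonalizing $q$ gives (a), or a monomial ideal if $q=0$.

*Case $r=3$ and $W=\langle X^2,YZ\rangle$.* Here $xy,xz,y^2,z^2\in\mathfrak m^3$, so $\mathfrak m^3$ has a basis $x^3,\dots,x^a$. Subtract multiples of $x^2$ from $y$ and $z$ to get $xy=xz=0$. Then $y^2$ and $z^2$ are killed by $x$, so they are scalar multiples of $x^a$. Rescaling gives (b) or a monomial ideal.

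*Case $r=h_2=2$, with a nondegenerate quadric.* By the Morse lemma we may assume $xy\in I$. The intersection $xQ\cap yQ$ is killed by $x$ and by $y$. If it is zero, $I$ is monomial. Otherwise it is spanned by the last nonzero power of $x$, and also by the last nonzero power of $y$. This gives (c).

*Case $r=h_2=2$ and $h_3=1$, with a square quadric.* By the splitting lemma we may assume $y^2-\gamma(x)\in I$, with $\gamma\in(x^3)$. Since $h_3=1$, division by this element produces an element $A(x)+yB(x)\in I$ of order exactly 3.

Suppose that $A$ has order 3. The two elements have coprime initial forms of degrees 2 and 3, so $\mathfrak n^4\subset I$. A substitution $x\mapsto x+cy$ arranges that $x^3,xy^2,y^3\in I$. Modulo these, the first element is $y^2+c'x^2y$. Completing the square gives $I=(y^2,x^3)$.

Otherwise $A+yB$ is a unit times $x^2(y+\beta(x))$, with $\beta\in(x^2)$. Take $y+\beta$ as the new $y$. Then $I$ contains $x^2y$ and $y^2-\gamma(x)$, for a new $\gamma\in(x^3)$. Let $x^t$ be the first power of $x$ in $I$. Since $h_2=2$, the elements $1,x,\dots,x^{t-1},y,xy$ form a basis of $Q$. So $I=(x^2y,\,y^2-\gamma,\,x^t)$.

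This ideal is monomial unless $\gamma$ has order $a<t$. In that case multiply $x$ by a unit to make $\gamma=x^a$. Then $x^{a+2}=x^2y^2=0$ in $Q$, so $t$ is $a+1$ or $a+2$. This gives (d). ∎

**Lemma 4.** *The presentations (a)–(d) are rigid.*

*Proof.* Give $x$ weight 1. Give the $y$-variables weight $w=a/b$ in (c), and $w=a/2$ otherwise. Give the $z$-variables weights that, together with 1, are rationally independent. Now perturb the generators. Those involving $z$-variables still generate the same ideal, and the others acquire no $z$-variables.

First we restore the generators $xy_i$ or $x^2y$.

- If $w>1$, then $xy_i$ becomes $xy_i'$, where $y_i'$ is close to $y_i$. It is a linear combination of the $y_j$ and, when $w$ is an integer, of $x^w$.
- In (d), $x^2y$ likewise becomes $x^2y'$. When $a=4$, we first remove a possible term $y^2$ by subtracting a small multiple of the second generator.
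- If $w=1$, we are in (c), and $xy$ becomes a product $x'y'$ of nearby linear forms.

Take the primed variables as new coordinates.

Modulo the restored generators, every monomial involving both $x$ and a $y$-variable disappears from the remaining generators. The one exception is $xy^2$ in the third generator of (d), and the second generator turns it into a multiple of $x^{a+1}$. So that third generator still says $x^{a+1}=0$.

The other relations now have one of three forms.

- In (a), they say $y_iy_j=q_{ij}x^a$, with $q$ close to the identity matrix.
- In the first ideal of (b), their quadratic parts span a pencil close to $\langle y_1^2,y_2^2\rangle$. Such a pencil is spanned by the squares of two nearby linear forms $y_i'$. So they say $y_i'^2=c_ix^a$ with $c_i\ne0$.
- In all other cases there is one relation, $y^b=cx^a$ or $y^2=cx^a$, with $c\ne0$.

In each case a linear change of the $y$-variables restores the original ideal. ∎

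Thus $Q$ always has a rigid presentation, and (E) follows from Lemma 2.
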